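\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\X}{\mathbf{X}_n}
\newcommand{\ee}{\mathsf{e}}
\DeclareMathOperator{\Av}{Av}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}
\title[Efficient estimation in the rough CIR process]{Efficient drift estimation in the rough Cox--Ingersoll--Ross process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal precision with which the drift $b+\beta x$ of the rough Heston variance process can be estimated from observations with step $\Delta\to0$ on $[0,T]$. If $\alpha\in(1/2,1)$ is the order of the fractional kernel, the optimal rate for $b$ is $\sqrt{T\Delta^{-\alpha}}$ rather than $\sqrt T$, and the Fisher information is an integral over the zero set of the path. For fixed $T$ we prove local asymptotic mixed normality. In particular, $b$ can be recovered from a bounded time window whenever the path spends positive time at zero. For $T\to\infty$ we prove joint local asymptotic normality for $(b,\beta)$. In both regimes a likelihood estimator attains the information bound. We need no Feller-type condition and no relation between $\Delta$ and $T$.
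\end{abstract}

\maketitle
\allowdisplaybreaks

\section{Introduction}

\subsection{Overview}
The rough Cox--Ingersoll--Ross (CIR) process is the variance process of the rough Heston model \cite{ER}. It is the continuous nonnegative weak solution, unique in law by \cite[Theorem 6.1]{ALP}, of
\begin{equation}\label{eq:X}
X_t=x_0+\int_0^tK(t-s)(b+\beta X_s)\,ds+\sigma\int_0^tK(t-s)\sqrt{X_s}\,dB_s,\qquad K(t)=\frac{t^{\alpha-1}}{\Gamma(\alpha)}.
\end{equation}
We regard $\alpha\in(1/2,1)$, $\sigma>0$ and $x_0\ge0$ as known. The parameters $b>0$ and $\beta<0$ are to be estimated from $\X=(X_\Delta,X_{2\Delta},\dots,X_{n\Delta})$, where $\Delta=\Delta_n\to0$. For the horizon $T_n=n\Delta$ we consider two regimes:
\[
\text{(F)}\quad T_n=T\ \text{is fixed},\qquad\qquad\text{(E)}\quad T_n\to\infty .
\]

For regular ergodic diffusions, drift parameters are estimated at the rate $\sqrt{T_n}$, and local asymptotic normality (LAN) shows that this is optimal \cite{Go}. For the classical CIR process under Feller-type conditions see \cite{BKT,Ni}. Ben Alaya, Friesen and Kremer \cite{BFK1} developed a likelihood theory for stochastic Volterra equations with nondegenerate noise, and proved asymptotic normality for the Volterra Ornstein--Uhlenbeck process by discretising the continuous-time likelihood on two grids. Gloter and Yoshida \cite{GY} study a quasi-likelihood under small noise. The work closest to ours is \cite{BFK2}, which proves a law of large numbers for \eqref{eq:X} and the consistency of moment estimators. Its joint likelihood theory for $(b,\beta)$ assumes finite negative moments of $X$.

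This assumption fails for every choice of the parameters in \eqref{eq:X}. Bourdon and Jeannin \cite{BJ} and Friesen, Gerhold and Wiedermann \cite{FGW} showed that $\P[X_t=0]>0$, and it is noted in \cite{FGW} that an equivalent change of measure therefore cannot alter $b$. Indeed, let $L(t)=t^{-\alpha}/\Gamma(1-\alpha)$, so that $K*L=1$. The semimartingale $Z=L*(X-x_0)$ used in \cite{BFK1} satisfies
\[
\int_0^T\1_{\{X_t=0\}}\,dZ_t=b\int_0^T\1_{\{X_t=0\}}\,dt .
\]
Thus there is no regular continuous-time likelihood for $b$ which one could discretise. To our knowledge, neither the optimal rate nor an efficient estimator was known for this model. We obtain both.

\subsection{The information carried by the zero set}
Put $\nu=-L'$ and $X_t=x_0$ for $t<0$, and define the \emph{memory functionals}
\begin{equation}\label{eq:J}
J_t^h=\int_{-\infty}^t\nu(t+h-u)X_u\,du\quad(h\ge0),\qquad J_t=J^0_t\in[0,\infty].
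\end{equation}
Clearly $J_t=\infty$ when $X_t>0$. We show that $J_t<\infty$ a.s.\ on $\{X_t=0\}$. Let
\begin{equation}\label{eq:I}
\e_n=\sqrt{\frac{\Delta^\alpha}{T_n}},\qquad
\I_b=\lim_{n\to\infty}\frac{c_\alpha}{\sigma^2T_n}\int_0^{T_n}\frac{dt}{b+J_t},\qquad
\I_\beta=\lim_{n\to\infty}\frac1{\sigma^2T_n}\int_0^{T_n}X_t\,dt .
\end{equation}
The constant $c_\alpha\in(0,\infty)$ depends only on $\alpha$ and is defined in \eqref{eq:c}. The limits hold in probability. In regime (E) they are deterministic and positive. In regime (F) they are random, and $\I_b>0$ precisely when the zero set of $X$ in $[0,T]$ has positive Lebesgue measure.

Our main result, Theorem \ref{thm:LAN}, states that the log-likelihood $\ell_n$ of $\X$ satisfies
\[
\ell_n\Big(b+u\e_n,\beta+\frac{v}{\sqrt{T_n}}\Big)-\ell_n(b,\beta)=u\eta_n-\frac{u^2}2\I_b+v\zeta_n-\frac{v^2}2\I_\beta+o_\P(1).
\]
In regime (F), $\eta_n$ is asymptotically mixed normal with variance $\I_b$. In regime (E), $(\eta_n,\zeta_n)$ is asymptotically normal with covariance $\operatorname{diag}(\I_b,\I_\beta)$.

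The branching interpretation of \eqref{eq:X}, see \cite{JR}, suggests the following reading, on which the proofs do not rely. Near a typical zero $t$, the sample consists of long runs of zeros interrupted by short bursts. The bursts arrive at rate $c_\alpha\sigma^{-2}\Delta^{-\alpha}(b+J_t)$, and $\e_n^{-2}\I_b$ is the information in such a point process.

The sample is not Markovian and its likelihood has no usable closed form. We therefore identify the score by two matching estimates. Conditional infinite divisibility gives an upper bound for the Fisher information. We then construct an estimating function, depending only on $\X$, which nearly attains this bound. The difficulty is that $J$ has to be computed from the grid with a bias of smaller order than $\e_n$, however large $T_n$ is. We overcome it by a quadrature rule adapted to the Riccati--Volterra equation, for which the bias is exactly zero.

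\subsection{Application to maximum likelihood estimation}
Let $\widehat b_n$ maximise $\ell_n(\cdot,\widetilde\beta_n)$, where $\widetilde\beta_n$ is any negative number in regime (F) and a moment estimator in regime (E). Theorem \ref{thm:MLE} shows that $\widehat b_n$ is asymptotically efficient. In regime (F) it converges at rate $n^{\alpha/2}$ on $\{\I_b>0\}$. In regime (E), with $\overline X_n$ the sample mean and $\widehat\beta_n=-\widehat b_n/\overline X_n$,
\begin{equation}\label{eq:CLT}
\Big(\sqrt{T_n\Delta^{-\alpha}}\,(\widehat b_n-b),\ \sqrt{T_n}\,(\widehat\beta_n-\beta)\Big)\Longrightarrow \mathcal N\Big(0,\operatorname{diag}\big(\I_b^{-1},\sigma^2|\beta|/b\big)\Big).
\end{equation}
Hence $\beta$ is estimated as precisely as if $b$ were known and the whole path were observed. Corollary \ref{cor:explicit} gives a rate-optimal estimator of $b$ which does not use the likelihood.

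\subsection{Structure of the work}
Section 2 treats the Riccati--Volterra equation and defines $c_\alpha$. Section 3 contains the laws of large numbers and the likelihood expansion in $\beta$. The information bound is proved in Section 4, and the estimating function is constructed in Section 5. The main theorems follow in Section 6. One analytic lemma is proved in the appendix.

\section{The Riccati--Volterra equation}

Dividing $X$ by $\sigma^2$ replaces $(x_0,b,\sigma)$ by $(x_0/\sigma^2,b/\sigma^2,1)$. We therefore take $\sigma=1$, except in the statements of Section 6. We write
\[
\kappa=-\beta,\qquad M_t=\int_0^t\sqrt{X_s}\,dB_s,\qquad \omega(t)=(1+t)^{-1-\alpha},\qquad Q_l=(l-1,l].
\]
In this section $\kappa=0$ is allowed. The kernels $K,L,\nu$ vanish on $(-\infty,0]$. For $a>0$ let $E_{-a}$ be the Mittag-Leffler kernel solving $E_{-a}=K-aK*E_{-a}$. It is positive and decreasing, has integral $1/a$, and satisfies $E_{-a}(t)\le\min\{K(t),C_at^{-1-\alpha}\}$.

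\subsection{The solution map}
Let $\M$ be the space of signed Radon measures on $\R$ with support bounded above, and $\M_+$ its positive cone. Functions are identified with densities, and relations between functions hold almost everywhere. For $g\in\M$ put
\[
Ig(u)=\int K(v-u)\,g(dv),
\]
which belongs to $L^2_{loc}$. Since $K*L=1$, the relation $\phi=Ig$ is equivalent to
\begin{equation}\label{eq:inv}
\int L(t-u)\phi(t)\,dt=g((u,\infty)),\qquad u\in\R.
\end{equation}
Let $\rho_s\phi(u)=\1_{\{u<s\}}\int_s^\infty\nu(t-u)\phi(t)\,dt$. Using \eqref{eq:inv} and $\nu=-L'$, we see that $\phi=Ig$ implies
\begin{equation}\label{eq:cut}
\phi\1_{(s,\infty)}=I\big(g\1_{(s,\infty)}-\rho_s\phi\big),\qquad \phi\1_{(-\infty,s]}=I\big(g\1_{(-\infty,s]}+\rho_s\phi\big).
\end{equation}
In the next lemma, solutions are sought in $L^2_{loc}\cap\M$. Its proof is in the appendix.

\begin{Lemma}\label{lem:ric}
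\begin{enumerate}
\item[(a)] For $0\le V\in L^2_{loc}$ and $g\in\M$, the equation $\phi=I(g-V\phi)$ has a unique solution $G_Vg$. If $g\ge0$, then $0\le G_Vg\le Ig$. For constant $V=a>0$, the operator $G_a$ has kernel $E_{-a}(v-u)$.
\item[(b)] For $f\in\M_+$, the equation $\psi=I(f-\kappa\psi-\psi^2/2)$ has a unique nonnegative solution $\Psi[f]$. It is increasing in $f$, and decreasing and $L^2_{loc}$-continuous in $\kappa$. Its restriction to $(s,\infty)$ depends only on $f\1_{(s,\infty)}$, and
\begin{equation}\label{eq:lin}
\Psi[f]\le a/2+G_af,\qquad a>0.
\end{equation}
\item[(c)] We have $\partial_\lambda\Psi[\lambda f]=G_{\kappa+\Psi[\lambda f]}f\le\Psi[\lambda f]/\lambda$. Let $f_1,\dots,f_d\in\M_+$ and $0\le\mu\le C(1+L(\cdot-s))$. Then $\varphi(z)=\int_s^\infty\Psi[\sum z_if_i]\mu\,dt$ may be differentiated under the integral, and
\[
\varphi(z)=\langle a,z\rangle+\int_{\R_+^d\setminus\{0\}}(1-e^{-\langle z,x\rangle})\,\Pi(dx),\qquad z\in\R_+^d,
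\]
for some $a\in\R^d_+$ and some L\'evy measure $\Pi$.
\end{enumerate}
\end{Lemma}

\subsection{The affine transform and its linearisation}
For $t>s\ge0$ put $\mu_s(t)=b+J_s^{t-s}$. This function decreases in $t$, and $\mu_0=b+x_0L$. We write $\langle X,g\rangle_s=\int_{(s,\infty)}X_t\,g(dt)$. Formula \eqref{eq:aff} below is a form of the affine transform of \cite{ALP,FJ}. We include the short derivation because we also need \eqref{eq:dual}.

\begin{Lemma}\label{lem:aff}
Let $f\in\M_+$, $\psi=\Psi[f]$, $V=\kappa+\psi$ and $w=e^{-\langle X,f\rangle_0}$. Then
\begin{equation}\label{eq:aff}
\E\big[e^{-\langle X,f\rangle_s}\,\big|\,\F_s\big]=\exp\Big(-\int_s^\infty\psi\mu_s\,dt\Big).
\end{equation}
Under the probability $w\P/\E w$, the process $\widetilde M=M+\int_0^\cdot\psi X\,dt$ is a square-integrable martingale with bracket $\int_0^\cdot X\,dt$. For $g\in\M$ and $\phi=G_Vg$,
\begin{equation}\label{eq:dual}
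\langle X,g\rangle_s-\int_s^\infty\phi\mu_s\,dt=\int_s^\infty\phi\,d\widetilde M.
\end{equation}
\end{Lemma}

\begin{proof}
Convolving \eqref{eq:X} with $L$ gives $\int_0^tL(t-u)X_u\,du=\int_0^t(\mu_0-\kappa X)\,du+M_t$. Subtracting this identity at time $s$ gives $\int_s^tL(t-u)X_u\,du=\int_s^t(\mu_s-\kappa X)\,du+M_t-M_s$. We convolve with $K$ and differentiate to obtain
\begin{equation}\label{eq:restart}
X_t=\int_s^tK(t-u)\big[(\mu_s(u)-\kappa X_u)\,du+dM_u\big],\qquad t>s.
\end{equation}
Integration against $g-V\phi$ and the stochastic Fubini theorem yield \eqref{eq:dual}. Integration against $f-\kappa\psi-\psi^2/2$ yields
\[
\langle X,f\rangle_s=\int_s^\infty\psi\mu_s\,dt+\int_s^\infty\psi\,dM+\frac12\int_s^\infty\psi^2X\,dt .
\]
Comparing this with the case $s=0$, we find that $\exp(-\int_{(0,s]}X\,df-\int_s^\infty\psi\mu_s\,dt)$ is a constant multiple of the stochastic exponential of $-\int\psi\,dM$. It is bounded, hence a martingale, and its terminal value is $w$. This proves \eqref{eq:aff}, and Girsanov's theorem gives the assertion on $\widetilde M$.
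\end{proof}

\subsection{Universal bounds}
Define
\begin{equation}\label{eq:c}
c(i,\lambda,\kappa)=\int_0^1\Psi[\lambda(\delta_1+\dots+\delta_i)]\,dt,\qquad c(\lambda)=\sup_{i\ge1}c(i,\lambda,0),\qquad c_\alpha=\sup_{\lambda>0}c(\lambda).
\end{equation}
Values at $\lambda=\infty$ are understood as increasing limits. By the monotonicity and continuity in Lemma \ref{lem:ric}(b),
\begin{equation}\label{eq:clim}
c(i,\lambda,\kappa)\longrightarrow c(\lambda)\quad\text{as }i\to\infty,\ \kappa\to0,\qquad\lambda\in(0,\infty].
\end{equation}
Moreover $\int_{Q_l}\Psi[f]\le c_\alpha$ for every $f\in\M_+$ supported on $\Z$. Optimising \eqref{eq:lin} over $a$ gives $c(\lambda)\le\sqrt{2\lambda}$. The next proof uses the classical test function method for semilinear equations, cf.\ \cite{BP}.

\begin{Lemma}\label{lem:KO}
We have $0<c_\alpha<\infty$. If $p\in(\alpha,1)$, $f\in\M_+$ is supported in $(-\infty,0]$ and $\psi=\Psi[f]$, then
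\begin{equation}\label{eq:KO}
\int_{-\infty}^0(\kappa\psi+\psi^2)(1\wedge|u|^p)\,du\le C+C\int(1\wedge|u|^p)\,f(du),\qquad C=C(\alpha,p).
\end{equation}
\end{Lemma}

\begin{proof}
Let $\chi$ be bounded and $p$-H\"older, and vanish on a left half-line. Put $\mathsf D\chi(t)=\int_0^\infty(\chi(t)-\chi(t-r))\nu(r)\,dr$. Fubini's theorem gives $\int_{-\infty}^t\mathsf D\chi=L*\chi(t)$, so $K*\mathsf D\chi=\chi$. Hence, for any $f\in\M_+$ and $\psi=\Psi[f]$,
\begin{equation}\label{eq:test}
\int\big(\kappa\psi+\tfrac12\psi^2\big)\chi\,dt+\int\psi\,\mathsf D\chi\,dt=\int\chi\,df .
\end{equation}
First take $\chi(t)=\operatorname{dist}(t,\Z)^p\omega(t)\1_{\{t>0\}}$. Splitting the integral at $r=1$ and using $p>\alpha$ shows that $|\mathsf D\chi|\le C\omega$ on $(0,\infty)$. If $f$ is supported on $\Z$, then \eqref{eq:test} and the Cauchy--Schwarz inequality give
\[
\Big(\int_0^\infty\psi\omega\Big)^2\le\int\psi^2\chi\cdot\int_0^\infty\frac{\omega(t)\,dt}{\operatorname{dist}(t,\Z)^p}\le C\int_0^\infty\psi\omega .
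\]
Thus $c_\alpha<\infty$. Positivity holds because $\Psi[\delta_1]$ does not vanish identically on $(0,1)$.

Next take $\chi=(1\wedge d)^p\1_{(-r,0)}$, where $d(t)=\operatorname{dist}(t,\{-r,0\})$ and $r\ge2$. Then $|\mathsf D\chi|\le C(1+d)^{-\alpha}$ on $(-r,0)$. Since $2\alpha>1>p$, the integral $\int_{-r}^0|\mathsf D\chi|^2/\chi$ is bounded in $r$. Insert $|\psi\mathsf D\chi|\le\psi^2\chi/4+|\mathsf D\chi|^2/\chi$ into \eqref{eq:test} and let $r\to\infty$.
\end{proof}

\section{Laws of large numbers}

\subsection{Sample moments and the parameter $\beta$}
We shall use the following version of McLeish's mixingale inequality \cite{Mc}.

\begin{Lemma}\label{lem:mix}
Let $(Y_j)$ be adapted to $(\mathcal G_j)_{j\in\Z}$, and suppose that $\|\E[Y_j|\mathcal G_{j-i}]\|_2\le a(1+i)^{-\gamma}$ for all $i\ge0$, where $\gamma>1/2$. Then $\|Y_1+\dots+Y_k\|_2\le C_\gamma a\sqrt k$.
\end{Lemma}

\begin{proof}
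Write $Y_j=\sum_{r\ge0}Y_{j,r}$ with $Y_{j,r}=\E[Y_j|\mathcal G_{j+1-2^r}]-\E[Y_j|\mathcal G_{j+1-2^{r+1}}]$. Then $\|Y_{j,r}\|_2\le a2^{-r\gamma}$, and $Y_{j,r}$ is orthogonal to $Y_{j',r}$ when $|j-j'|\ge2^r$. Thus $\|\sum_jY_{j,r}\|_2\le a2^{-r\gamma}(2^{r+1}k)^{1/2}$, which is summable in $r$.
\end{proof}

By \cite[Proposition 2.1]{BFK2}, for every $p\ge2$ and locally uniformly in $(b,\beta)$,
\begin{equation}\label{eq:mom}
\sup_{t\ge0}\|X_t\|_p\le C_p,\qquad\|X_t-X_s\|_p\le C_p|t-s|^{\alpha-1/2}.
\end{equation}
Let $\widehat X_t=X_{\lceil t/\Delta\rceil\Delta}$, let $\overline X_n$ and $s_n^2$ be the mean and variance of the sample, and put
\[
\zeta_n=\frac1{\sigma^2\sqrt{T_n}}\Big(\int_0^{T_n}L(T_n-t)(\widehat X_t-x_0)\,dt-T_n(b+\beta\overline X_n)\Big).
\]
We call a sequence $\beta_n=\beta+v_n/\sqrt{T_n}$ \emph{admissible} if $(v_n)$ is bounded and $\sup_n\beta_n<0$. Given such a sequence, we abbreviate
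\[
b_u=b+u\e_n,\qquad\P_u=\P_{b_u,\beta_n}.
\]
Unless stated otherwise, \emph{asymptotic statements involving $u$ are uniform for $u$ in bounded sets.}

\begin{Lemma}\label{lem:beta}
\begin{enumerate}
\item[(a)] In regime (E), with $C_\alpha=\int_0^\infty E_{-1}(t)^2dt$,
\[
\overline X_n=b/\kappa+O_\P(T_n^{-1/2}),\qquad s_n^2=C_\alpha\kappa^{1/\alpha-2}\,b/\kappa+O_\P(T_n^{-1/2}).
\]
\item[(b)] In both regimes, the laws of $(X_t)_{t\le T_n}$ under $\P_u$ and $\P_{b_u,\beta}$ have bounded relative entropies with respect to each other. In particular they are mutually contiguous. Under $\P_{b_u,\beta}$, the sequence $\zeta_n$ is tight and
\[
\ell_n(b_u,\beta_n)-\ell_n(b_u,\beta)=v_n\zeta_n-\tfrac12v_n^2\overline X_n+o_\P(1).
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Variation of constants gives $X_t=\E X_t+Y_{t,t}$, where
\[
\E X_t=\frac b\kappa+(\kappa x_0-b)\int_t^\infty E_\beta(r)\,dr,\qquad Y_{s,t}=\int_0^sE_\beta(t-r)\,dM_r .
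\]
By scaling, $\int E_\beta^2=C_\alpha\kappa^{1/\alpha-2}$. Hence the mean and variance of $X_t$ differ from the asserted limits by $O((1+t)^{-\alpha})$, and the first two sample moments have bias $O(T_n^{-\alpha})$. For $s\le t$ we have $\E[X_t|\F_s]-\E X_t=Y_{s,t}$ and
\[
\E[X_t^2|\F_s]-\E X_t^2=2Y_{s,t}\E X_t+Y_{s,t}^2-\E Y_{s,t}^2+\int_s^tE_\beta(t-r)^2Y_{s,r}\,dr .
\]
The Burkholder--Davis--Gundy inequality gives $\|Y_{s,t}\|_4\le C(1+t-s)^{-\alpha-1/2}$. Both centred conditional expectations thus satisfy a bound of this order in $L^2$. Group the observations by unit time intervals and apply Lemma \ref{lem:mix}.

(b) The stochastic exponential of any constant multiple of $M$ is a martingale \cite[Lemma 7.3]{ALP}. By Girsanov's theorem and uniqueness in law, the likelihood ratio of the path is
\[
\mathcal E_n=\exp\Big(\frac{v_nM_{T_n}}{\sqrt{T_n}}-\frac{v_n^2}{2T_n}\int_0^{T_n}X\,dt\Big),\qquad M_{T_n}=Z_{T_n}-b_uT_n-\beta\int_0^{T_n}X\,dt .
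\]
Each relative entropy is the expectation of $\frac{v_n^2}{2T_n}\int_0^{T_n}X\,dt$ under one of the two laws, and is bounded. Hence $\mathcal E_n$ is uniformly integrable. Also $M_{T_n}/\sqrt{T_n}$ and $\log\mathcal E_n$ are tight.

We claim that $M_{T_n}/\sqrt{T_n}=\zeta_n+o_\P(1)$. We have $\sqrt{T_n}(b_u-b)=u\Delta^{\alpha/2}\to0$. By \eqref{eq:mom}, replacing $X$ by $\widehat X$ in $Z_{T_n}$ costs $O_\P(T_n^{1-\alpha}\Delta^{\alpha-1/2})=o_\P(\sqrt{T_n})$. Finally, since $\E X_t$ and $E_\beta$ are monotone,
\[
\int_0^{T_n}X\,dt-T_n\overline X_n=O(\Delta)+\int_0^{T_n}d(r)\,dM_r,\qquad|d(r)|\le\Delta K(\lceil r/\Delta\rceil\Delta-r)+\int_0^\Delta K,
\]
with a deterministic function $d$. This is $O_\P(\sqrt{T_n}\Delta^\alpha)$, and the claim follows.

Thus $\log\mathcal E_n=v_n\zeta_n-v_n^2\overline X_n/2+o_\P(1)$, where the main term is a function of $\X$. Truncation and uniform integrability give $\E[\mathcal E_n|\X]-\mathcal E_n\to0$ in $L^1$. Since $\E[\mathcal E_n|\X]$ is the likelihood ratio of the sample, the proof is complete.
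\end{proof}

\subsection{The memory functional}
For $\theta,h>0$ let $\psi_\theta^h=\Psi[\theta\nu(h-\cdot)\1_{(-\infty,0)}]$, and let $\psi_\theta^0$ be the increasing limit as $h\downarrow0$. By \eqref{eq:KO} and the Cauchy--Schwarz inequality, $\psi_\theta^0$ is integrable on bounded intervals, and on all of $(-\infty,0)$ if $\kappa>0$. From \eqref{eq:aff} and monotone convergence we obtain, for $h\ge0$ and $s<t$,
\begin{equation}\label{eq:LJ}
\E[e^{-\theta J_t^h}|\F_s]=\exp\Big(-\theta J_s^{t-s+h}-\int_s^t\psi_\theta^h(u-t)(b+J_s^{u-s})\,du\Big).
\end{equation}
For $s=0$ the right side equals $\exp(-b\int_{-t}^0\psi_\theta^h-x_0\gamma_\theta^h(t))$, where
\[
\gamma_\theta^h(t)=\theta L(t+h)+\int_0^t\psi^h_\theta(u-t)L(u)\,du .
\]
If $h>0$, then \eqref{eq:inv} shows that $\gamma_\theta^h(t)=\theta L(h)-\int_{-t}^0(\kappa\psi_\theta^h+(\psi_\theta^h)^2/2)$. Therefore $\gamma_\theta^{h'}$ and $\gamma_\theta^{h'}-\gamma_\theta^h$ are nonincreasing in $t$ for $0<h'<h$, and hence also for $h'=0$. In particular,
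\begin{equation}\label{eq:gamma}
\gamma_\theta^0(t)\le\frac1t\int_0^t\gamma_\theta^0\le Ct^{-\alpha}\Big(\theta+\int_{-t}^0\psi_\theta^0\Big)<\infty .
\end{equation}
The positivity statement in the next lemma is due to \cite{BJ,FGW}.

\begin{Lemma}\label{lem:zero}
For $t>0$, the events $\{J_t<\infty\}$ and $\{X_t=0\}$ agree a.s.\ and have positive probability.
\end{Lemma}

\begin{proof}
By the change of measure in Lemma \ref{lem:beta}(b) we may take $\kappa=0$. The map $\psi\mapsto r^\alpha\psi(r\,\cdot)$ then sends $\psi^0_\theta$ to $\psi^0_{\theta r^{\alpha-1}}$, and $\Psi[\lambda\delta_0]$ to $\Psi[\lambda r^{2\alpha-1}\delta_0]$. The monotone limits $\lim_{\theta\downarrow0}\psi_\theta^0$ and $\lim_{\lambda\uparrow\infty}\Psi[\lambda\delta_0]$ are invariant under these maps. They therefore equal $a_1|u|^{-\alpha}$ and $a_2|u|^{-\alpha}$ on $(-\infty,0)$, and both constants are finite by \eqref{eq:KO}. By \eqref{eq:aff}, \eqref{eq:LJ} and \eqref{eq:gamma}, the two events have probabilities
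\[
\exp\Big(-a_i\int_0^t(t-u)^{-\alpha}\mu_0(u)\,du\Big)>0,\qquad i=1,2 .
\]
The first event is contained in the second, so $a_1\ge a_2>0$. Take $0\le\chi\in C_c^\infty((-\infty,0))$, $\chi\ne0$. Passing to the limit in \eqref{eq:test}, which \eqref{eq:KO} permits, shows that both constants solve
\[
\frac{a^2}2\int|u|^{-2\alpha}\chi\,du+a\int_{-\infty}^0|u|^{-\alpha}\mathsf D\chi\,du=0 .
\]
This equation has at most one nonzero root.
\end{proof}

From now on $m=m_n$ are integers with $m\to\infty$ and $m\Delta\to0$. We put
\[
k=\lfloor n/m\rfloor,\qquad t_j=jm\Delta,\qquad\Av=\frac1k\sum_{j=0}^{k-1},\qquad\I_n=\Av\frac{c_\alpha}{b+J_{t_j}} .
\]
Note that $k\to\infty$ and $km/n\to1$. Let $\widehat J^h$ be defined by \eqref{eq:J} with $\widehat X$ in place of $X$.

\begin{Proposition}\label{prop:LLN}
Let $F$ be continuous on $[0,\infty]$.
\begin{enumerate}
\item[(a)] We have $\lim_{h\downarrow0}\limsup_n\E_u\Av|F(J^h_{t_j})-F(J_{t_j})|=0$. The same holds with $\widehat J^h$ in place of $J^h$.
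\item[(b)] Under $\P_0$, both $\Av F(J_{t_j})$ and $T_n^{-1}\int_0^{T_n}F(J_t)\,dt$ converge in probability to $\int F\,d\pi$. In regime (F), $\pi=T^{-1}\int_0^T\delta_{J_t}dt$. In regime (E), $\pi$ is the deterministic law on $[0,\infty]$ with $\int e^{-\theta x}\pi(dx)=\exp(-b\|\psi_\theta^0\|_{L^1})>0$ for $\theta>0$.
\end{enumerate}
\end{Proposition}

\begin{proof}
By Lemma \ref{lem:beta}(b) we may take $\beta_n=\beta$. By the Stone--Weierstrass theorem we may take $F(x)=e^{-\theta x}$.

(a) For $t\ge r>0$, formula \eqref{eq:LJ} and the monotonicity of $\gamma_\theta^0-\gamma_\theta^h$ give
\[
\E_u|F(J^h_t)-F(J_t)|\le b_u\|\psi_\theta^0-\psi_\theta^h\|_{L^1}+x_0(\gamma_\theta^0-\gamma_\theta^h)(r),
\]
which tends to zero with $h$. The proportion of indices with $t_j<r$ is at most $r/T_n+o(1)$, so we may let $r\downarrow0$. For the second claim use $\E_u|\widehat J^h_t-J_t^h|\le CL(h)\Delta^{\alpha-1/2}$.

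(b) In regime (F) the claim follows from (a), because $t\mapsto J_t^h$ is continuous and $J_t^h\uparrow J_t$. In regime (E), \eqref{eq:LJ} and $\E J_s^r\le CL(r)$ give
\[
\E\big|\E[F(J_t)|\F_s]-e^{-b\|\psi_\theta^0\|_{L^1}}\big|\le b\int_{-\infty}^{s-t}\psi_\theta^0+C\gamma_\theta^0(t-s).
\]
By \eqref{eq:gamma} this tends to zero as $t-s\to\infty$. Thus the means converge and the covariances vanish uniformly at large lags, which gives convergence of both averages in $L^2$.
\end{proof}

\section{An upper bound for the Fisher information}

The rescaled process $X'_t=\Delta^{1-2\alpha}X_{\Delta t}$ is observed at the integers. It solves \eqref{eq:X} with parameters
\begin{equation}\label{eq:scale}
x_0'=\Delta^{1-2\alpha}x_0,\qquad b'=\Delta^{1-\alpha}b,\qquad\kappa'=\Delta^\alpha\kappa,
\end{equation}
and satisfies $\mu'_s(t)=\Delta^{1-\alpha}\mu_{\Delta s}(\Delta t)$. We write $\eta_n(b,\beta)=\e_n\partial_b\ell_n(b,\beta)$ for the normalised score.

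\begin{Proposition}\label{prop:info}
\begin{enumerate}
\item[(a)] The laws of $\X$ are mutually equivalent, and their likelihood ratios are smooth in $b$, almost surely and in $L^2$. For $b,\bar b$ in a compact subset of $(0,\infty)$, uniformly in $n$ and $\beta$,
\begin{equation}\label{eq:pois}
\E_{b,\beta}\,\eta_n(b,\beta)^4\le C,\qquad\E_{b,\beta}\,e^{2(\ell_n(\bar b,\beta)-\ell_n(b,\beta))}\le e^{C(\bar b-b)^2/\e_n^2}.
\end{equation}
\item[(b)] We have $\E_u\,\eta_n(b_u,\beta_n)^2\le\E_u\I_n+o(1)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
In Steps 1--3 we take $\Delta=1$, with arbitrary $x_0,b,\kappa$.

\textit{Step 1.} For $z\in\R_+^n$ let $f_z=\sum z_i\delta_i$. The function $\int_0^n\Psi[f_z]$ is bounded in $z$. By Lemma \ref{lem:ric}(c) it has no linear part, and its L\'evy measure $\Pi$ has total mass
\[
\Lambda_n=\sum_{i=1}^nc(i,\infty,\kappa)\le c_\alpha n .
\]
By \eqref{eq:aff}, $\X$ has the law of $Y_0+Y_1+\dots+Y_N$, where all variables are independent, $N$ is Poisson with mean $b\Lambda_n$, and the laws of the $Y_i$ do not depend on $b$. Hence
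\[
e^{\ell_n(\bar b,\beta)-\ell_n(b,\beta)}=\E\big[(\bar b/b)^Ne^{-(\bar b-b)\Lambda_n}\big|\X\big],\qquad\partial_b\ell_n=\E[N/b-\Lambda_n|\X].
\]
Jensen's inequality, \eqref{eq:scale} and $n\Delta^{1-\alpha}=\e_n^{-2}$ prove (a). Equivalence in $\beta$ was shown in Lemma \ref{lem:beta}.

We shall use the following fact. Let $Y$ be infinitely divisible, with a L\'evy measure that dominates $a\Pi'$, where $a>0$ and $\Pi'$ has finite mass $|\Pi'|$. Then, for bounded $F$,
\begin{equation}\label{eq:chaos}
\Big|\int\E[F(Y+x)-F(Y)]\,\Pi'(dx)\Big|^2\le\frac{|\Pi'|}a\operatorname{var}F(Y).
\end{equation}
Indeed, $Y$ has an independent compound Poisson summand with L\'evy measure $a\Pi'$. If $N'$ is its number of jumps, then the integral equals $\operatorname{cov}(F(Y),N'/a)$.

\textit{Step 2.} For $j<k$ let $\mathcal B_j=(jm,(j+1)m]$, and let $\ee_j$ be the counting measure on $\mathcal B_j\cap\Z$. Let $\Pi_j$ be the L\'evy measure of $z\mapsto\int_{\mathcal B_j}\Psi[f_z]$, restricted to $\{x:\sum_{i\in\mathcal B_j}x_i>0\}$. Then $|\Pi_j|=\Lambda_m$ and $\sum_j\Pi_j\le\Pi$. Let $F(x)=\sum_{r=1}^da_re^{-\langle z^r,x\rangle}$ with $a_r\in\R$ and $z^r\in\R_+^n$, and put $F_j=\E[F(\X)|\F_{jm}]$. We claim that
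\begin{equation}\label{eq:block}
\Big|\int\E[F(\X+x)-F(\X)|\F_{jm}]\,\Pi_j(dx)\Big|^2\le\frac{\Lambda_m}{b+J^m_{jm}}\,\E[(F_{j+1}-F_j)^2|\F_{jm}].
\end{equation}
Put $f^r=(f_{z^r}+\rho_{(j+1)m}\Psi[f_{z^r}])\1_{\mathcal B_j}$ for $r\le d$, $f^{d+1}=\ee_j$, and $Y=(\langle X,f^r\rangle_{jm})_{r\le d+1}$. By \eqref{eq:aff}, $\E[e^{-\langle z^r,\X\rangle}|\F_{(j+1)m}]=H_re^{-Y_r}$ with $H_r$ measurable for $\F_{jm}$. Thus $F_{j+1}=\widetilde F(Y)$, where $\widetilde F(y)=\sum_ra_rH_re^{-y_r}$. By \eqref{eq:cut} and uniqueness,
\begin{equation}\label{eq:same}
\Psi[f^r+\lambda\ee_j]=\Psi[f_{z^r}+\lambda\ee_j]\quad\text{on }\mathcal B_j,\qquad\lambda\ge0,\ r\le d .
\end{equation}
Let $\widetilde\Pi$ be the L\'evy measure of $y\mapsto\int_{\mathcal B_j}\Psi[\sum_{r\le d+1}y_rf^r]$, restricted to $\{x_{d+1}>0\}$. It has mass $\Lambda_m$. By \eqref{eq:same},
\begin{align*}
\int(1-e^{-x_r})\,\widetilde\Pi(dx)&=\lim_{\lambda\to\infty}\int_{\mathcal B_j}\big(\Psi[f^r]+\Psi[\lambda\ee_j]-\Psi[f^r+\lambda\ee_j]\big)\\
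&=\int(1-e^{-\langle z^r,x\rangle})\,\Pi_j(dx).
\end{align*}
Hence the integral in \eqref{eq:block} equals $\int\E[\widetilde F(Y+x)-\widetilde F(Y)|\F_{jm}]\,\widetilde\Pi(dx)$. Given $\F_{jm}$, the vector $Y$ has Laplace exponent $\int_{\mathcal B_j}\Psi[\sum y_rf^r]\mu_{jm}$, and $\mu_{jm}\ge b+J_{jm}^m$ on $\mathcal B_j$. Lemma \ref{lem:ric}(c), applied to the difference of these two weights, shows that the L\'evy measure of $Y$ dominates $(b+J^m_{jm})\widetilde\Pi$. Now \eqref{eq:chaos} gives \eqref{eq:block}.

\textit{Step 3.} By Step 1, $\E[F(\X)\partial_b\ell_n]=\int\E[F(\X+x)-F(\X)]\,\Pi(dx)$. Apply \eqref{eq:block} to each $\Pi_j$, and \eqref{eq:chaos} with $a=b$ to $\Pi-\sum_j\Pi_j$. We have $\sum_j\E(F_{j+1}-F_j)^2\le\E F(\X)^2$, and the functions $F$ are dense in $L^2$. The Cauchy--Schwarz inequality therefore gives
\[
\|\partial_b\ell_n\|_2\le\Big(\Lambda_m\sum_{j<k}\E\frac1{b+J^m_{jm}}\Big)^{1/2}+\Big(\frac{\Lambda_n-k\Lambda_m}b\Big)^{1/2}.
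\]

\textit{Step 4.} Applied to $X'$ under $\P_u$, this bound reads
\[
\|\eta_n(b_u,\beta_n)\|_2\le\Big(\frac{k\Lambda_m}n\,\E_u\Av\frac1{b_u+J_{t_j}^{m\Delta}}\Big)^{1/2}+\Big(\frac{\Lambda_n-k\Lambda_m}{nb_u}\Big)^{1/2}.
\]
Since $\kappa'\to0$, both $\Lambda_n/n$ and $k\Lambda_m/n$ tend to $c_\alpha$ by \eqref{eq:clim}. As $J^{m\Delta}\ge J^h$ for $m\Delta\le h$, Proposition \ref{prop:LLN}(a) proves (b).
\end{proof}

\section{An unbiased estimating function}

\subsection{Moving the memory onto the grid}
By \eqref{eq:dual}, the variable $w(\langle X,g\rangle_0-\int_0^\infty\mu_0G_Vg\,dt)$ has mean zero. It is affine in $b$, and it is a function of the sample if $f$ and $g$ are supported on the grid. We now choose $g$ so that this variable is almost a martingale difference over one block.

\begin{Lemma}\label{lem:key}
Let $R>1$. There are $m_0$, $C$ and a sequence $\tau_m\to0$, depending only on $\alpha$ and $R$, with the following property. Let $m\ge m_0$, $s\in\N_0$, $\lambda\in[1/R,R]$ and $\kappa\le1/m_0$. Let $\ee$ be the counting measure on the integers in $(s+\sqrt m,s+m]$. Let $f^-\ge0$ be supported on $\{1,\dots,s\}$, with atoms at most $1/m_0$. Define $\psi,V,w$ as in Lemma \ref{lem:aff} for $f=\lambda\ee+f^-$.

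Then there is a signed measure $g$ on $\Z\cap(-\infty,s+m]$, independent of $x_0$ and $b$, such that $G_Vg=\phi^0+\phi^1$, where
\[
\phi^0=\1_{(s,\infty)}\partial_\lambda\Psi[\lambda\ee],\qquad\phi^1=0\text{ on }(s,\infty),\qquad\int|\phi^1|\le Cm^{1-\alpha},
\]
and, for all $x_0\ge0$ and $b>0$,
\begin{equation}\label{eq:key}
\int_0^{(s-im)^+}\phi^1(u)^2\,\E[wX_u]\,du\le\tau_m(1+i)^{-1-\alpha},\qquad i\in\N_0 .
\end{equation}
\end{Lemma}

\begin{proof}
\textit{Step 1.} Since $E_{-a}$ decreases, $G_a\ee\le\int_{\sqrt m/2-1}^\infty E_{-a}$ on $(-\infty,s+\sqrt m/2)$, and $\|G_af^-\|_{L^2(Q_l)}\le(\|K\|_{L^2(0,1)}+1/a)/m_0$. Use \eqref{eq:lin} with $a$ small. It follows that $\sup_{l\le s}\|V\|_{L^2(Q_l)}$ is as small as we wish if $m_0$ is large. It also follows that $\psi\to0$ uniformly on $(s,s+\sqrt m/2)$ as $m\to\infty$.

On $(s,\infty)$ we have $\psi=\Psi[\lambda\ee]$. By Lemma \ref{lem:ric}(c), $0\le\phi^0\le R\psi$, so $\int_{Q_l}\phi^0\le Rc_\alpha$. Define
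\[
p_l=\int_s^\infty\phi^0(t)\omega(t-l)\,dt,\qquad l\le s .
\]
These numbers are positive and increase with $l$. The preceding bounds show that $p_s\to0$ as $m\to\infty$, uniformly in the other data, and that
\begin{equation}\label{eq:p}
p_{s-im}\le Cm^{-\alpha}i^{-1-\alpha}\quad(i\ge1),\qquad\sum_{l\le s}p_l\le C\min\Big\{m^{1-\alpha},\int\phi^0\Big\}.
\end{equation}
Since $\sum_{i=l}^s\omega(i-l)\omega(t-i)\le C\omega(t-l)$ for $t\ge s$, we also have
\begin{equation}\label{eq:conv}
\sum_{i=l}^s\omega(i-l)p_i\le Cp_l .
\end{equation}

\textit{Step 2.} Let $\rho=\rho_s\phi^0\ge0$. By Lemma \ref{lem:ric}(c) and \eqref{eq:cut},
\begin{equation}\label{eq:phi0}
\phi^0=I(\ee-V\phi^0-\rho).
\end{equation}
We show that $\int_{Q_l}\rho\le Cp_l$. We use the elementary bound
\begin{equation}\label{eq:avg}
\int_1^{2\wedge x}\int_0^rK(y)\nu(x-y)\,dy\,dr\le Cx^{-1-\alpha},\qquad x>1.
\end{equation}
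It holds because the inner integral is at most $C(x-r)^{-\alpha}$ for $x\le3$, and at most $Cx^{-1-\alpha}$ for $x>3$. Let $u\in(s,s+1)$ and $r\in(1,2)$. As $\ee$ has no mass below $s+3$, the second identity in \eqref{eq:cut}, at level $u+r$, gives
\[
\phi^0(u)\le\int_0^rK(y)\int_r^\infty\nu(x-y)\phi^0(u+x)\,dx\,dy .
\]
Integration over $r$ and \eqref{eq:avg} give $\phi^0\le Cp_s$ on $(s,s+1)$. In $\int_{Q_l}\rho=\int_s^\infty\phi^0(t)\int_{Q_l}\nu(t-u)\,du\,dt$, the range $t<s+1$ therefore contributes at most $Cp_s\omega(s-l)\le Cp_l$. The range $t\ge s+1$ contributes at most $Cp_l$, since $\nu(t-u)\le C\omega(t-l)$ there.

\textit{Step 3.} For a locally integrable function $y$ supported in $(-\infty,s]$, define
\[
\mathsf Py=\sum_{l\le s}\delta_l\int y(v)(1-|v-l|)^+dv .
\]
Then $I(y-\mathsf Py)(u)=\int\mathsf r(u,v)y(v)\,dv$, where $\mathsf r(u,\cdot)$ is the error of the linear interpolation of $K(\cdot-u)$ at the integers. Let $v\in Q_i$. The norm $\|\mathsf r(\cdot,v)\|_{L^2(Q_l)}$ vanishes if $l>i$. It is bounded if $0\le i-l\le2$, because $K\in L^2_{loc}$. If $i-l>2$, it is at most $C(i-l)^{\alpha-3}$, by the bound on $K''$. As $\alpha-3<-1-\alpha$,
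\[
\|I(y-\mathsf Py)\|_{L^2(Q_l)}\le C\sum_{i=l}^s\omega(i-l)\|y\|_{L^1(Q_i)} .
\]
Consider functions supported in $(-\infty,s]$, with the norm $\sup_l\|\phi\|_{L^2(Q_l)}/p_l$. By the last bound, \eqref{eq:conv} and Step 2, the map
\[
\phi\longmapsto I(y-\mathsf Py),\qquad y=\rho-V\phi,
\]
sends $0$ to an element of norm at most $C$. Its Lipschitz constant is at most $C\sup_{l\le s}\|V\|_{L^2(Q_l)}$, which is at most $1/2$ for large $m_0$. Its fixed point $\phi^1$ satisfies
\begin{equation}\label{eq:phi1}
\|\phi^1\|_{L^2(Q_l)}\le Cp_l .
\end{equation}
Adding the fixed point equation to \eqref{eq:phi0} gives $\phi^0+\phi^1=G_Vg$, with $g=\ee-\mathsf P(\rho-V\phi^1)$. The bound on $\int|\phi^1|$ follows from \eqref{eq:p}.

\textit{Step 4.} Put $q(u)=\E[wX_u]$ for $u\in\R$. In \eqref{eq:restart}, we have $-\kappa X\,du+dM=-VX\,du+d\widetilde M$. Take expectations with weight $w$ and drop the negative term. For $0<r\le u$ this gives
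\[
q(u)\le\int_0^rK(y)\Big(b\,\E w+\int_r^\infty\nu(x-y)q(u-x)\,dx\Big)dy .
\]
If $u\ge2$, we integrate over $r\in(1,2)$ and use \eqref{eq:avg}. If $u<2$, we take $r=u$, which gives $q(u)\le(x_0+Cb)\E w$, and we recall that $q=x_0\E w$ on $(-\infty,0]$. In both cases
\[
\sup_{Q_l}q\le Cb\,\E w+C\sum_{i\le l}\omega(l-i)\int_{Q_i}q,\qquad l\ge1 .
\]
Let $A(\lambda)=\int_s^\infty\Psi[\lambda\ee]\mu_s\,dt$. By \eqref{eq:p}, \eqref{eq:conv} and the bound $\omega(t-i)\le C\nu(t-u)$ for $u\in Q_i$,
\[
\sum_{l=1}^sp_l\sup_{Q_l}q\le C\int_s^\infty\phi^0(t)\Big(b\,\E w+\int_{-\infty}^s\nu(t-u)q(u)\,du\Big)dt=C\,\E[wA'(\lambda)].
\]
Now $\E[w|\F_s]\le e^{-A(\lambda)}$ and $\lambda A'(\lambda)\le A(\lambda)$. Thus $\E[wA'(\lambda)]\le R$, whatever $x_0$ and $b$ are. By \eqref{eq:phi1}, the left side of \eqref{eq:key} is at most $Cp_{s-im}$. Step 1 completes the proof.
\end{proof}

\subsection{Approximation of the score}
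Fix $h>0$, $b_*>0$, and $R>1$ so large that $c(R)>c(1/R)$. Choose
\[
m=\lceil\Delta^{\alpha-1}/R\rceil,\qquad\text{so that}\qquad d_n:=m\Delta^{1-\alpha}\to1/R,\qquad\e_n^2kd_n\to1 .
\]
For $j<k$ and $(\lambda,\theta)\in[1/R,R]\times[0,R]$ we apply Lemma \ref{lem:key} to $X'$, with $s=jm$. The measure $f^-$ is determined by
\[
\theta\widehat J_{t_j}^h=\theta x_0L(t_j+h)+\langle X',f^-\rangle_0 .
\]
Its atoms are at most $R\nu(h)\Delta^{2\alpha}$, so the lemma applies for large $n$. Denote the resulting objects by $g_j$ and $\phi_j=\phi_j^0+\phi_j^1$. Put $\xi_j=\langle X',\ee\rangle_0$ and
\[
w_j=\exp\big(-\lambda\xi_j-\theta(b_*+\widehat J^h_{t_j})\big),
\]
which is the weight $w$ of the lemma times a constant in $(0,1]$. With $\iint$ denoting integration over the above rectangle, define
\begin{align*}
S_n(b)&=\e_n\sum_{j<k}\iint w_j\Big(\langle X',g_j\rangle_0-\int_0^\infty\phi_j(t)\big(\Delta^{1-\alpha}b+x_0'L(t)\big)dt\Big)d\lambda\,d\theta,\\
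D_n&=\frac1n\sum_{j<k}\iint w_j\int_0^\infty\phi_j(t)\,dt\,d\lambda\,d\theta .
\end{align*}
These are functions of $\X$, and
\begin{equation}\label{eq:affine}
S_n(b_u)=S_n(b)-uD_n .
\end{equation}
The construction requires a value of $\beta$. In the next proposition we use the admissible sequence $\beta_n$.

\begin{Proposition}\label{prop:S}
\begin{enumerate}
\item[(a)] For large $n$ and all $u$ with $b_u>0$, we have $\E_uS_n(b_u)=0$ and $\E_uS_n(b_u)^2\le C$, with $C$ independent of $n$ and $u$.
\item[(b)] Under $\P_0$, we have $D_n\ge\int F\,d\pi-o_\P(1)$ for some $F\in C([0,\infty])$ that is positive on $[0,\infty)$.
\item[(c)] If $b_*=b$, then for every $U>0$,
\[
\lim_{R\to\infty}\limsup_{h\downarrow0}\limsup_{n\to\infty}\sup_{|u|\le U}\E_u\Big[\big(\eta_n(b_u,\beta_n)-S_n(b_u)\big)^2+|D_n-\I_n|\Big]=0 .
\]
\end{enumerate}
\end{Proposition}

\begin{proof}
We work under $\P_u$. Let $\Phi(x)=\int_0^Re^{-\theta(b_*+x)}d\theta$, which is continuous and decreasing on $[0,\infty]$. Let $A_j(\lambda)=-\log\E_u[e^{-\lambda\xi_j}|\F_{t_j}]$. By \eqref{eq:aff}, \eqref{eq:scale} and the definition of $c_\alpha$,
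\begin{equation}\label{eq:aj}
A_j(\lambda)\le a_j:=c_\alpha d_n(b_u+J_{t_j}),\qquad\P_u[\xi_j=0|\F_{t_j}]\ge e^{-a_j}\ge1-a_j .
\end{equation}
We apply \eqref{eq:dual} to $g_j$ at time $0$ and to $\ee$ at time $jm$. This gives
\begin{equation}\label{eq:split}
S_n(b_u)=\e_n\sum_{j<k}\Phi(\widehat J^h_{t_j})W_j+\e_n\iint\sum_{j<k}Y_j\,d\lambda\,d\theta,
\end{equation}
where, with $\widetilde M$ associated with $X'$ and the measure $f$ of block $j$,
\[
W_j=\int_{1/R}^Re^{-\lambda\xi_j}\big(\xi_j-A_j'(\lambda)\big)\,d\lambda,\qquad Y_j=w_j\int_0^{jm}\phi_j^1\,d\widetilde M .
\]

\textit{Step 1.} The variable $Y_j$ is $\F_{t_{j+1}}$-measurable. By Lemma \ref{lem:aff}, for $0\le i\le j$,
\[
\E_u[Y_j|\F_{t_{j-i}}]=\E_u[w_j|\F_{t_{j-i}}]\int_0^{(j-i)m}\phi^1_j\,d\widetilde M .
\]
Since $w_j\le w\le1$, its second moment is at most $\E_u[w(\int_0^{(j-i)m}\phi_j^1\,d\widetilde M)^2]$. By the It\^o isometry, this is the left side of \eqref{eq:key}. Likewise $\E_uY_j^2\le\tau_m$. Lemma \ref{lem:mix} with $\gamma=(1+\alpha)/2$ shows that the last term of \eqref{eq:split} has $L^2$ norm at most $C\e_n\sqrt{k\tau_m}$. This tends to zero uniformly in all $u$.

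\textit{Step 2.} Differentiating the definition of $A_j$ gives $\E_u[W_j|\F_{t_j}]=0$. The conditional $L^2$ norm of the integrand in $W_j$ is at most $1/\lambda+A_j'e^{-A_j/2}\le2/\lambda$. Also, $W_j$ is the difference of two nonnegative terms, bounded by $\1_{\{\xi_j>0\}}$ and $a_j$ respectively. By \eqref{eq:aj},
\[
\E_u[W_j^2|\F_{t_j}]\le\min\{C_R,\,a_j+a_j^2\}.
\]
Together with Step 1, this proves (a).

Suppose now that $b_*=b$. Write $\mathsf o$ for terms that vanish as first $n\to\infty$ and then $h\downarrow0$, with $R$ fixed. The bound by $C_R$ and Proposition \ref{prop:LLN}(a) allow us to replace $\Phi(\widehat J^h_{t_j})$ by $\Phi(J_{t_j})$ in the variance of the first sum in \eqref{eq:split}. Since $\Phi(x)\le1/(b+x)$, we obtain
\begin{equation}\label{eq:varS}
\E_uS_n(b_u)^2\le\E_u\I_n+c_\alpha^2/R+\mathsf o .
\end{equation}

\textit{Step 3.} The functions $\phi_j^1$ contribute $O(m^{-\alpha})$ to $D_n$. By \eqref{eq:clim}, $m^{-1}\int_{1/R}^R\int\phi_j^0\,dt\,d\lambda$ tends to $\bar c=c(R)-c(1/R)$. Indeed, the initial gap of length $\sqrt m$ in the block contributes only $O(m^{-1/2})$. Hence, with deterministic error terms,
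\begin{equation}\label{eq:D}
\bar c\,\Av\Phi(\widehat J^h_{t_j})\1_{\{\xi_j=0\}}-o(1)\le D_n\le\bar c\,\Av\Phi(\widehat J^h_{t_j})+o(1).
\end{equation}
In the lower bound, replacing the indicators by their conditional expectations costs $O_\P(k^{-1/2})$. We may also replace $\widehat J^h$ by $J^h\le J$. By \eqref{eq:aj} and Proposition \ref{prop:LLN}(b), assertion (b) holds with $F(x)=\bar c\,\Phi(x)e^{-2c_\alpha(b+x)/R}$.

If $b_*=b$, then $\E_u[\Phi(J_{t_j})\1_{\{\xi_j>0\}}]\le c_\alpha/R+o(1)$ by \eqref{eq:aj}, and $0\le(b+x)^{-1}-\Phi(x)\le e^{-Rb}/b$. Thus \eqref{eq:D} gives
\begin{equation}\label{eq:DI}
\E_u|D_n-\I_n|\le\frac{c_\alpha-\bar c+c_\alpha e^{-Rb}}b+\frac{c_\alpha^2}R+\mathsf o .
\end{equation}

\textit{Step 4.} By (a) and \eqref{eq:affine}, $\E_{u'}S_n(b_u)=(u'-u)\E_{u'}D_n$. We differentiate at $u'=u$, using Proposition \ref{prop:info}(a), and obtain $\E_u[\eta_n(b_u,\beta_n)S_n(b_u)]=\E_uD_n$. Consequently
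\[
\E_u\big(\eta_n(b_u,\beta_n)-S_n(b_u)\big)^2=\E_u\eta_n(b_u,\beta_n)^2-2\E_uD_n+\E_uS_n(b_u)^2 .
\]
Insert Proposition \ref{prop:info}(b), \eqref{eq:varS} and \eqref{eq:DI}. The terms $\E_u\I_n$ cancel. Since $\bar c\to c_\alpha$ as $R\to\infty$, this proves (c).
\end{proof}

\section{Maximum likelihood estimation}

\subsection{Local asymptotic mixed normality}
Let $\eta_n=\eta_n(b,\beta)$, and let $\mathcal N$ be a standard normal variable independent of $X$.

\begin{Theorem}\label{thm:LAN}
Let $\alpha\in(1/2,1)$, $\sigma,b>0$, $x_0\ge0$ and $\beta<0$. Suppose that $\Delta\to0$ and that (F) or (E) holds. If $(u_n)$ is bounded and $\beta+v_n/\sqrt{T_n}$ is admissible, then under $\P_{b,\beta}$
\begin{equation}\label{eq:LAN}
\ell_n\Big(b+u_n\e_n,\beta+\frac{v_n}{\sqrt{T_n}}\Big)-\ell_n(b,\beta)=u_n\eta_n-\frac{u_n^2}2\I_b+v_n\zeta_n-\frac{v_n^2}2\I_\beta+o_\P(1),
\end{equation}
with $\e_n,\I_b,\I_\beta$ given by \eqref{eq:I}. Moreover:
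\begin{enumerate}
\item[(a)] In regime (F), $\eta_n$ converges $\sigma(X)$-stably to $\sqrt{\I_b}\,\mathcal N$. The event $\{\I_b>0\}$ agrees a.s.\ with $\{\int_0^T\1_{\{X_t=0\}}dt>0\}$ and has positive probability.
\item[(b)] In regime (E), $\I_b>0$ is deterministic, $\I_\beta=b/(\sigma^2|\beta|)$, and $(\eta_n,\zeta_n)$ converges in law to the centred Gaussian vector with covariance $\operatorname{diag}(\I_b,\I_\beta)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
The assertions on $\I_b$ and $\I_\beta$ follow from Lemmas \ref{lem:beta} and \ref{lem:zero} and Proposition \ref{prop:LLN}(b).

\textit{Step 1.} For admissible $\beta_n$ let $\mathcal L_n(u)=\exp(\ell_n(b_u,\beta_n)-\ell_n(b,\beta_n))$. By \eqref{eq:affine},
\[
\sup_{|u|\le U}\Big|\log\mathcal L_n(u)-uS_n(b)+\frac{u^2}2D_n\Big|\le\int_{-U}^U|\eta_n(b_u,\beta_n)-S_n(b_u)|\,du .
\]
The integrand is a function of $\X$. By \eqref{eq:pois} and the Cauchy--Schwarz inequality, its $\P_0$-expectation is at most $C_U$ times its norm in $L^2(\P_u)$. Proposition \ref{prop:S}(c) makes this arbitrarily small, together with $S_n(b)-\eta_n(b,\beta_n)$ and $D_n-\I_n$. Since $\I_n\to\I_b$ for each $R$, we conclude that
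\begin{equation}\label{eq:unif}
\sup_{|u|\le U}\Big|\log\mathcal L_n(u)-u\,\eta_n(b,\beta_n)+\frac{u^2}2\I_b\Big|\longrightarrow0
\end{equation}
in probability under $\P_0$, and by contiguity under $\P_{b,\beta}$.

\textit{Step 2.} By \eqref{eq:pois}, the laws of $\X$ under $\P_{b_{u_n},\beta}$ and $\P_{b,\beta}$ are mutually contiguous. The remainder in Lemma \ref{lem:beta}(b) is a function of $\X$, so it is negligible under $\P_{b,\beta}$ as well. Adding that expansion to \eqref{eq:unif}, taken for the constant sequence $\beta$, proves \eqref{eq:LAN}. A comparison of \eqref{eq:LAN} with \eqref{eq:unif} also gives
\begin{equation}\label{eq:adapt}
\eta_n(b,\beta_n)=\eta_n+o_\P(1).
\end{equation}

\textit{Step 3.} The pair $(\eta_n,\zeta_n)$ is tight. In regime (E), let $(\eta,\zeta)$ be a subsequential limit. Contiguity and \eqref{eq:LAN} imply
\[
\E\exp\big(u\eta+v\zeta-u^2\I_b/2-v^2\I_\beta/2\big)=1,\qquad u,v\in\R,
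\]
which proves (b).

In regime (F), take $\beta_n=\beta$. Let $H=\exp(-\sum z_iX_{r_i})$ for finitely many $z_i\ge0$ and $r_i\in(0,T]$, and let $H_n$ be the same expression in $\widehat X$. By \eqref{eq:aff} and \eqref{eq:mom}, $\E[H_n\mathcal L_n(u)]=\E_uH_n\to\E H$. Since $\mathcal L_n(u)$ is bounded in $L^2$, every subsequential limit $(X,\I_b,\eta)$ of $(X,\I_b,\eta_n)$ satisfies $\E[H\exp(u\eta-u^2\I_b/2)]=\E H$. Hence $\E[e^{u\eta}|(X_t)_{t\le T}]=e^{u^2\I_b/2}$ for all $u$. This is stable convergence with respect to $(X_t)_{t\le T}$. It extends to $\sigma(X)$ by conditioning, since $\eta_n$ is a function of $(X_t)_{t\le T}$.
\end{proof}

\subsection{Efficiency}
Let $\Theta\subset(0,\infty)$ be a compact interval with $b$ in its interior. In regime (F), let $\widetilde\beta_n$ be any fixed negative number. In regime (E), let it be a point of $-T_n^{-1/2}\N$ nearest to the moment estimator
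\[
-\big(C_\alpha\sigma^2\overline X_n/s_n^2\big)^{\alpha/(2\alpha-1)},
\]
cf.\ \cite{BFK1,BFK2}. This rounding is Le Cam's discretisation device \cite{LY}. Let $\widehat b_n$ be a measurable maximiser of $\ell_n(\cdot,\widetilde\beta_n)$ over $\Theta$, and let $\widehat\beta_n=-\widehat b_n/\overline X_n$. Estimators are defined arbitrarily when a denominator vanishes.

\begin{Theorem}\label{thm:MLE}
Under the assumptions of Theorem \ref{thm:LAN}, the following assertions hold.
\begin{enumerate}
\item[(a)] On $\{\I_b>0\}$ we have $\e_n^{-1}(\widehat b_n-b)=\eta_n/\I_b+o_\P(1)$.
\item[(b)] In regime (E), $\sqrt{T_n}(\widehat\beta_n-\beta)=\zeta_n/\I_\beta+o_\P(1)$. Hence \eqref{eq:CLT} holds, and $(\widehat b_n,\widehat\beta_n)$ is regular and efficient in the sense of the H\'ajek--Le Cam convolution theorem.
\item[(c)] In both regimes, for any estimators $b_n^*$ based on $\X$ and any $a>0$,
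\[
\lim_{U\to\infty}\limsup_{n\to\infty}\inf_{|u|\le U}\P_{b_u,\beta}\big[|b_n^*-b_u|\le a\e_n\big]\le\P\big[|\mathcal N|\le a\sqrt{\I_b}\,\big].
\]
Equality holds for $b_n^*=\widehat b_n$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) In regime (F) the sequence $\widetilde\beta_n$ is admissible. In regime (E), Lemma \ref{lem:beta}(a) shows that, with probability arbitrarily close to one, it coincides with one of finitely many admissible sequences. We may therefore replace it by a deterministic admissible sequence $\beta_n$, and work under $\P_0$.

We control the tails of $\mathcal L_n$ in the manner of \cite{IK}. Fix $R,h,b_*$, and put $\Omega_n=\{|S_n(b)|\le r,\ D_n\ge1/r\}$. By Proposition \ref{prop:S}(a) and (b),
\[
\lim_{r\to\infty}\limsup_n\P_0[\{\I_b>0\}\setminus\Omega_n]=0 .
\]
If $|u|\ge2r^2$, then \eqref{eq:affine} gives $|S_n(b_u)|\ge|u|/(2r)$ on $\Omega_n$. Thus $\P_u[\Omega_n]\le C_ru^{-2}$. Let $\Theta'\subset(0,\infty)$ be a compact neighbourhood of $\Theta$. For $b_u\in\Theta'$, H\"older's inequality and \eqref{eq:pois} yield
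\[
\E_0\big[\1_{\Omega_n}(\mathcal L_n(u)+|\mathcal L_n'(u)|)\big]=\E_u\big[\1_{\Omega_n}(1+|\eta_n(b_u,\beta_n)|)\big]\le C_r|u|^{-3/2}.
\]
The supremum of $\mathcal L_n$ on a unit interval is at most the integral of $\mathcal L_n+|\mathcal L_n'|$ over that interval. Summing over unit intervals gives, for $U\ge2r^2$ and large $n$,
\[
\P_0\Big[\Omega_n,\ \sup_{|u|\ge U,\,b_u\in\Theta}\mathcal L_n(u)\ge1\Big]\le C_rU^{-1/2}.
\]
As $\mathcal L_n(0)=1$, the sequence $\e_n^{-1}(\widehat b_n-b)$ is tight on $\{\I_b>0\}$. Now \eqref{eq:unif} and \eqref{eq:adapt} prove (a).

(b) We have $\zeta_n=-\sqrt{T_n}(b+\beta\overline X_n)+O_\P(T_n^{1/2-\alpha})$ and $\sqrt{T_n}(\widehat b_n-b)=O_\P(\Delta^{\alpha/2})$. Therefore
\[
\sqrt{T_n}(\widehat\beta_n-\beta)=-\sqrt{T_n}\,(\widehat b_n+\beta\overline X_n)/\overline X_n=\zeta_n/\I_\beta+o_\P(1).
\]
Under LAN, the expansions in (a) and (b) characterise regular efficient estimators \cite{LY}.

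(c) Take $\beta_n=\beta$. The infimum is at most the average over $u\in[-U,U]$, and this average is at most
\[
\frac1{2U}\,\E\sup_{x\in\R}\int_{[x-a,x+a]\cap[-U,U]}\mathcal L_n(u)\,du .
\]
By \eqref{eq:unif}, \eqref{eq:pois} and Theorem \ref{thm:LAN}, this converges to the same expression with $\exp(u\sqrt{\I_b}\,\mathcal N-u^2\I_b/2)$ in place of $\mathcal L_n(u)$. Given $\I_b$, the limit is the Bayes probability of success, for the uniform prior, in a Gaussian shift experiment with information $\I_b$. As $U\to\infty$ it tends to $\P[|\mathcal N|\le a\sqrt{\I_b}\,|\,\I_b]$, also when $\I_b=0$.

Conversely, let $u_n\to u$. The probability of success of $\widehat b_n$ at $b_{u_n}$ is at least
\[
\E\big[\mathcal L_n(u_n);\ \I_b>0,\ |\e_n^{-1}(\widehat b_n-b)-u_n|\le a\big].
\]
By (a) and Theorem \ref{thm:LAN}, this tends to $\P[|\mathcal N|\le a\sqrt{\I_b}]$.
\end{proof}

The likelihood is needed only for the optimal constant. The next estimator is a ratio of weighted sums of the observations, whose coefficients solve deterministic Volterra equations.

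\begin{Corollary}\label{cor:explicit}
Fix $R,h,b_*$ as in Section 5.2, and construct $S_n$ and $D_n$ with the value $\widetilde\beta_n$. In both regimes, $\check b_n=\e_nS_n(0)/D_n$ satisfies $\check b_n-b=O_\P(\e_n)$ on $\{\I_b>0\}$.
\end{Corollary}

\begin{proof}
By \eqref{eq:affine}, $\e_n^{-1}(\check b_n-b)=S_n(b)/D_n$. Reduce to a deterministic admissible sequence as above, and apply Proposition \ref{prop:S}(a) and (b).
\end{proof}

\section{Conclusion}
The atom at zero, which rules out a Girsanov likelihood for $b$, makes this parameter easier to estimate than in a regular diffusion model. We have identified the resulting rate and information bound, on bounded and on growing time windows, and shown that they are attained. The results concern exact observations of $X$ with known $\alpha$ and $\sigma$. They do not cover noisy observations or the observation of prices alone. We do not know a closed formula for $c_\alpha$.

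\appendix
\section{Proof of Lemma \ref{lem:ric}}

It suffices to work on a bounded interval $(t_0,t_1]$, where $t_1$ lies above the supports of the data. We use the norm $\|\phi\|_\theta=\|e^{\theta\cdot}\phi\|_{L^2(t_0,t_1)}$. Young's inequality gives
\begin{equation}\label{eq:young}
\|I(V\phi)\|_\theta\le\|e^{-\theta\cdot}K\|_{L^2(\R_+)}\|V\|_{L^2(t_0,t_1)}\|\phi\|_\theta ,
\end{equation}
and the first factor tends to zero as $\theta\to\infty$.

(a) Existence, uniqueness and continuous dependence on $V\in L^2$ follow from \eqref{eq:young}. The formula for $G_a$ follows from $E_{-a}=K-aK*E_{-a}$. If $g\ge0$ and $V\le a$, then $\phi=G_a(g+(a-V)\phi)$, and the Neumann series of this equation has nonnegative terms. For general $V$, apply this to $V\wedge a$ and let $a\to\infty$. The upper bound follows from the equation.

(b) The nonnegative solutions are the fixed points of $\psi\mapsto G_{\kappa+\psi/2}f$ on $\{0\le\psi\le If\}$. By (a), the images of $\psi$ and $\psi'$ differ by at most $\frac12I(|\psi-\psi'|\,If)$. By \eqref{eq:young} the map is a contraction for large $\theta$. Uniqueness on $(s,t_1]$ gives the assertion on restrictions. Solutions for $(f,\kappa)$ and $(f',\kappa')$ satisfy
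\begin{equation}\label{eq:diff}
\psi-\psi'=G_{\kappa+(\psi+\psi')/2}\big(f-f'+(\kappa'-\kappa)\psi'\big),
\end{equation}
which gives monotonicity and continuity. Finally, $\psi=G_a(f+(a-\kappa)\psi-\psi^2/2)$. The bounds $a\psi-\psi^2/2\le a^2/2$ and $\int E_{-a}=1/a$ give \eqref{eq:lin}.

(c) The Riccati equation for $f=\sum z_if_i$ is polynomial in $(z,\psi)\in\R^d\times L^2$, and its linearisation is invertible by \eqref{eq:young}. Hence $\psi$ is smooth in $z\in(0,\infty)^d$, with $\partial_i\psi=G_{\kappa+\psi}f_i$. For $\psi=\Psi[\lambda f]$ we have $\psi=G_{\kappa+\psi}(\lambda f+\psi^2/2)\ge\lambda\partial_\lambda\psi$. For a list $A$ of at least two indices, Leibniz' rule gives
\[
\partial_A\psi=-\frac12G_{\kappa+\psi}\sum_{\emptyset\ne A'\subsetneq A}\partial_{A'}\psi\,\partial_{A\setminus A'}\psi .
\]
By induction, $(-1)^{|A|-1}\partial_A\psi\ge0$. The function $\chi=K*(\mu\1_{(s,\infty)})$ is locally bounded, and $\varphi(z)=\int\chi\,d(f-\kappa\psi-\psi^2/2)$. This expression is smooth in $(z,\psi)$, which justifies differentiation under the integral. Thus the first partial derivatives of $\varphi$ are completely monotone. By \eqref{eq:diff}, $\varphi$ is continuous on $\R^d_+$, and $\varphi(0)=0$. The assertion is the L\'evy--Khintchine representation of such multivariate Bernstein functions \cite[Chapter 4]{Bo}.\qed

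\end{document}
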